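\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\begin{document}
\begin{frontmatter}

\title{Tight single-change covering designs with every block size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tight single-change covering design for every block size $k\ge3$
and every order $v\ge(k-1)(8k+15)$ that satisfies the necessary divisibility
condition. Previously one order was known for $k=6$, and none for $k>6$. We
also prove that every such design has $v>k(k-1)/1328$, so the quadratic
threshold is best possible up to a constant factor.
\end{abstract}

\begin{keyword}
single-change covering design \sep tight design \sep economical design \sep
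asymptotic existence
\MSC[2020] 05B40 \sep 05B30
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Let $v>k\ge3$ and $S=\{1,\dots,v\}$. A \emph{single-change covering
design}~\cite{wyz} of order $v$ is a list of $k$-subsets of $S$, called blocks,
in which
\begin{enumerate}
\item[(i)] every pair of elements lies in some block, and
\item[(ii)] consecutive blocks have exactly $k-1$ elements in common.
\end{enumerate}
It is \emph{tight}, and is called a $\mathrm{tsccd}(v,k)$~\cite{tsccd95}, if also
\begin{enumerate}
\item[(iii)] the blocks containing any given pair are consecutive.
\end{enumerate}
Condition (iii) says that an element entering a block has met none of its
companions before.

A block other than the first contains at most $k-1$ new pairs, so the number of
blocks is at least
\[
\beta=\frac{\binom v2-\binom k2}{k-1}+1,
\]
with equality exactly for tight designs. We call $v$ \emph{admissible} if
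$\beta$ is an integer; for example, every $v\equiv k\pmod{2k-2}$ is admissible.
A design with $\lceil\beta\rceil$ blocks is \emph{economical}.

These designs arose in a computing problem of Nelder~\cite{nelder}. The orders
of tight designs with $k\le4$ are known~\cite{wyz,tsccd95}.
Phillips~\cite{p20} obtained a $\mathrm{tsccd}(20,5)$, and Chafee and
Stevens~\cite{cs} built infinite families with $k=5$ from it. They also
constructed, for all $k$, tight \emph{circular} designs of every order
$v\equiv1\pmod{2k-2}$; there the list is read cyclically. Preece's question
whether a $\mathrm{tsccd}(v,k)$ can have $k>5$ was answered by Bean~\cite{bean},
who found a $\mathrm{tsccd}(26,6)$ by computer. Bean left open the spectrum for
$k=6$ and existence for $k>6$, and we know of no other example with $k\ge6$.
A related packing problem, with $(k-1)$-sets in place of pairs, was solved for
large orders by Glock, Parczyk, Rathke and Szab\'o~\cite{gprs}.

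The known lower bounds on $v$ are linear in $k$. They are
$v\ge3(k-1)$~\cite{wyz,tsccd95} and Zhang's inequality
$v(v-1)\ge(6v-7k)(k-1)$~\cite{zhang}, and both hold whenever $v\ge6k$. Our main
result is that the true threshold is quadratic.

\begin{theorem}\label{thm:main}
Let $k\ge3$.
\begin{enumerate}
\item[\textup{(a)}] For every $v\ge(k-1)(8k+15)$ there is an economical
single-change covering design of order $v$ and block size $k$. For these $v$, a
$\mathrm{tsccd}(v,k)$ exists if and only if $v$ is admissible.
\item[\textup{(b)}] If a $\mathrm{tsccd}(v,k)$ exists, then $v>k(k-1)/1328$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:walk} and Proposition~\ref{prop:all}.
Proposition~\ref{prop:lower} gives $k<1328(v-1)/(k-1)$, and hence (b).
\end{proof}

Thus every admissible $v\ge9k^2$ occurs, and the least order of a tight design
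is $\Theta(k^2)$. For $k=6$ we obtain every $v\equiv0,1\pmod5$ with $v\ge315$.
The construction is explicit and the proofs use no computation.
Section~\ref{sec:walks} introduces two operations on lists of blocks,
Section~\ref{sec:construction} builds the designs, and Section~\ref{sec:lower}
proves the lower bound.

\section{Walks, visits and detours}
\label{sec:walks}

Put $m=k-1$. For disjoint sets $X$ and $Y$, let $X\times Y$ be the set of
unordered pairs with one element in each, and write $x\times Y$ for
$\{x\}\times Y$.

A \emph{walk} is a sequence of steps acting on an $m$-subset of $S$, the
\emph{state}, which is initially $\{1,\dots,m\}$. A step adds an element
$y\notin U$ to the state $U$, forming the block $U\cup\{y\}$, and then deletes
one element, possibly $y$. The step \emph{creates} the pairs $y\times U$. The
pairs inside the initial state are also counted as created once.

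\begin{lemma}\label{lem:walk}
If a walk creates every pair, with at most $m-1$ repetitions in total, then its
blocks form an economical design. This design is tight if $v$ is admissible.
\end{lemma}

\begin{proof}
Consecutive blocks share a state. They are distinct, since otherwise the later
step would repeat $m$ pairs. If there are $b$ steps and $n$ repetitions, then
$\binom v2+n=\binom k2+(b-1)m$. Hence $b=\beta+n/m=\lceil\beta\rceil$, and $n=0$
if $\beta$ is an integer.
\end{proof}

A \emph{window} is a set of $m$ consecutive integers in $S$. The \emph{basic
walk} adds $u+m$ and deletes $u$, for $u=1,\dots,v-m$ in turn. It creates once
each pair with difference at most $m$, and no other pair. Every window is one
of its states, and the two operations below preserve this property.

A \emph{bar} is a set $y\times U$, where $U$ is a window and $y\notin U$. We can
create any bar by inserting, at the state $U$, a step that adds and deletes $y$.
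We call this a \emph{visit} of $y$ to $U$. It is the device used in the
expansion constructions of Preece et al.~\cite{tsccd95}; see also~\cite{cs}.

A \emph{caterpillar} is a tree with a specified path $z_0z_1\cdots z_r$, its
\emph{spine}, such that every other vertex is a leaf attached to the spine.

\begin{lemma}\label{lem:detour}
Let $W=\{u+1,\dots,u+m-1\}$, and let $T$ be a caterpillar with spine
$z_0\cdots z_r$ and $V(T)\subseteq S\setminus\{u,\dots,u+m\}$. The basic step
that deletes $u$ can be replaced by a sequence of steps with the same first and
last states, with the following effect. The pair $\{u,u+m\}$ is lost, and the
pairs gained are the edges of $T$, the pairs $V(T)\times W$, and $\{u,z_0\}$ and
$\{u+m,z_r\}$.
\end{lemma}

\begin{proof}
Keep $W$ in the state throughout. Replace $u$ by $z_0$, then $z_0$ by $z_1$, and
so on, and finally $z_r$ by $u+m$. While the state is $W\cup\{z_i\}$, add and
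delete in turn each neighbour of $z_i$ that is not on the spine.
\end{proof}

We call this a \emph{detour} along $T$ at $u$. Some of our spines come from the
following variant of the standard Hamilton decomposition of a blown-up
cycle~\cite{laskar}.

\begin{lemma}\label{lem:paths}
Let $X_1,X_2,X_3,X_4$ be disjoint $m$-sets and let $z$ lie outside them. There
are an element $e\in X_4$ and $m$ paths from $z$ to $e$, each with vertex set
$\{z\}\cup X_1\cup\dots\cup X_4$, whose edge sets together with $e\times X_1$
partition
\[
(z\times X_1)\cup(X_1\times X_2)\cup(X_2\times X_3)\cup(X_3\times X_4)
\cup(X_4\times X_1).
\]
\end{lemma}

\begin{proof}
Label $X_j$ by the symbols $(j,x)$ with $x\in\mathbb Z_m$. For each
$i\in\mathbb Z_m$, the arcs
\[
(1,x)\to(2,x+i)\to(3,x)\to(4,x+i)\to(1,x+1)\qquad(x\in\mathbb Z_m)
\]
form a cycle through all $4m$ elements. These $m$ cycles partition the last four
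sets in the statement. Fix $e\in X_4$ and let $p_i$ follow $e$ on the $i$th
cycle. As $i$ varies, $p_i$ runs through $X_1$. In the $i$th cycle, replace the
edge $ep_i$ by $zp_i$.
\end{proof}

\section{The construction}
\label{sec:construction}

Write $v=(2d+1+\varepsilon)m+\rho$, where $\varepsilon\in\{0,1\}$ and
$0\le\rho<m$, and assume $d\ge2m+5$. Cut $S$ into consecutive intervals, called
\emph{cells},
\[
B_0,\ A_1,\ B_1,\ \dots,\ A_d,\ B_d,\ A_{d+1},\ B_{d+1}.
\]
Here $|B_0|=\varepsilon m$, $|B_{d+1}|=\rho$, and the others have size $m$. Empty
cells are discarded, and cells of size $m$ are \emph{full}. Let $X(j)$ be the
$j$th smallest element of the cell $X$. The \emph{distance} between two cells is
the cyclic distance between their subscripts modulo $d$.

The basic walk misses two kinds of pairs. If $Y$ is the cell immediately after
$X$, it misses the \emph{triangle}
\[
\Delta(X,Y)=\bigl\{\{X(s),Y(t)\}:s<t\bigr\}.
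\]
If $X$ and $Y$ are distinct, non-consecutive cells, it misses the whole
\emph{rectangle} $X\times Y$. A \emph{strip} of this rectangle is a set
$X\times Y_0$, where $X$ is a full one of its two cells and $Y_0$ is any subset
of the other. The complement of a strip is a disjoint union of bars. So if the
pairs created in a rectangle form a strip, visits will complete that rectangle
without repetition.

\subsection{Odd multiples of \texorpdfstring{$k-1$}{k-1}}
\label{sec:odd}

We first deal with all the triangles except the two outer ones. For
$1\le i\le d$ and $1\le j\le m-1$, let $T_{i,j}$ be the caterpillar with spine
\[
A_i(j),\quad B_i(j),\quad A_{i+1}(j+1),
\]
in which $B_i(t)$ is attached to $A_i(j)$ for $t>j$, and to $A_{i+1}(j+1)$ for
$t<j$. For fixed $i$, the edge sets of these $m-1$ caterpillars partition
\begin{equation}\label{eq:partition}
\Delta(A_i,B_i)\cup\Delta(B_i,A_{i+1})\cup
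\bigl\{\{A_i(j),B_i(j)\}:1\le j\le m-1\bigr\}.
\end{equation}

For $1\le l\le d$ and $1\le s\le m-1$, make a detour
\[
\text{along }T_{i,m-s}\text{ at }A_l(s),\qquad
\text{where }i\equiv l+s+2\pmod d,\quad1\le i\le d.
\]
Table~\ref{tab:detour} shows two of these detours. Each $T_{i,j}$ is used once.
The lost pairs $\{A_l(s),B_l(s)\}$ are exactly those restored by the last term
of \eqref{eq:partition}. Hence every pair outside the rectangles is now created
once, except for those in
\[
L=\Delta(B_0,A_1)\cup\Delta(A_{d+1},B_{d+1}).
\]

\begin{table}[ht]
\caption{The detours at $1$ and $2$ for $k=6$ and $\varepsilon=0$, along
$T_{4,4}$ and $T_{5,3}$. Each column is a block, and a dot repeats the entry to
its left.}
\label{tab:detour}
\small
\begin{verbatim}
        1 40 39  . 36 37 38  6  .  .  .  .  .  .  .  .
        2  .  .  .  .  .  .  .  . 49 50 48  . 46 47  7
        3  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
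        4  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
        5  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
       34  .  . 45  .  .  .  . 43  .  .  . 54  .  .  .
\end{verbatim}
\end{table}

We must check that the other pairs gained lie in rectangles and are distinct.
For $1\le s\le m$, let $U_{l,s}\subseteq A_l\cup B_l$ be the window starting at
$A_l(s)$, and for $s<m$ let $W_{l,s}=U_{l,s}\cap U_{l,s+1}$. By
Lemma~\ref{lem:detour}, the other pairs gained at $A_l(s)$ are
\[
A_i(m-s)\times U_{l,s},\qquad B_i\times W_{l,s},\qquad
A_{i+1}(m-s+1)\times U_{l,s+1}.
\]
Fix $l$. A cell $B_i$ appears here for at most one $s$. A cell $A_i$ contributes
at most two bars. If there are two, they have the same window $U_{l,s}$, and
they belong to the distinct elements $A_i(m-s)$ and $A_i(m-s+2)$. Whenever $A_i$
contributes a bar, let all its remaining elements visit the window of that bar.

For each $l$, the pairs obtained in this way form sets $X\times U$, at most one
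for each cell $X$. Here $U\subseteq A_l\cup B_l$, and $X$ is a full cell with
subscript among $l+3,\dots,l+m+2$ modulo $d$. As $d\ge2m+5$, these pairs lie in
rectangles, and no rectangle is used for two values of $l$. So no pair is
repeated, and:
\begin{itemize}
\item[($\dagger$)] the pairs created in each rectangle form a strip, which is
empty unless the distance between the two cells lies between $3$ and $m+2$.
\end{itemize}
If $\varepsilon=0$ and $\rho\le1$, then $L$ is empty, and completing the
rectangles gives the following.

\begin{proposition}\label{prop:odd}
For $d\ge2m+5$, a $\mathrm{tsccd}(v,m+1)$ exists for $v=(2d+1)m$ and for
$v=(2d+1)m+1$.\qed
\end{proposition}

\subsection{The remaining orders}
\label{sec:all}

\begin{proposition}\label{prop:all}
If $v\ge m(8m+23)$, there is a walk that creates every pair, with at most $m-1$
repetitions in total.
\end{proposition}

\begin{proof}
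We have $d\ge4m+11$. Start from the walk satisfying ($\dagger$). We put the
pairs of $L$ into $2m$ further caterpillars, and then join these to existing
detours.

\medskip\noindent\emph{Step 1: balancing $L$.}
Let $P'$ and $Q'$ be the first and second cells, and let
\[
P=\{v-2m+1,\dots,v-m\},\qquad Q=\{v-m+1,\dots,v\}.
\]
Then $P'\cup Q'\subseteq B_0\cup A_1\cup B_1$ and
$P\cup Q\subseteq B_d\cup A_{d+1}\cup B_{d+1}$. Also
$L\subseteq(P\times Q)\cup(P'\times Q')$ and $|L|\le m(m-1)$. No pair of $L$
contains $v-m$. Enlarge $L$ by at most $m-1$ pairs of $(v-m)\times Q$, so that
$|L|=nm$ with $0\le n\le m-1$. The added pairs will be the only repetitions.
Each $x\in P\cup P'$ lies in some number $\deg x\le m-1$ of pairs of $L$.

Put $E=B_2$, $F=A_{d-1}$ and $G=B_{d-1}$, and choose $z\in A_d$. List the
elements of $P\cup P'$, writing each $x$ exactly $\deg x$ times in succession.
Pair the $nm$ entries with the elements of $E$, taken cyclically. This gives a
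set $L_1\subseteq(P\cup P')\times E$ in which each $x\in P\cup P'$ has degree
$\deg x$ and each element of $E$ has degree $n$. In
\[
L_2=L\cup\bigl(((P\cup P')\times E)\setminus L_1\bigr),
\]
every element of $P\cup P'$ has exactly $m$ neighbours, all in $Q\cup Q'\cup E$.

\medskip\noindent\emph{Step 2: two families of caterpillars.}
Apply Lemma~\ref{lem:paths} to $z$ and $(E,Q',F,Q)$, obtaining $m$ paths that end
at some $e_1\in Q$. Attach every element of $P\cup P'$ as a leaf to each path,
using each pair of $L_2$ once. This is the first family.

Apply the lemma to $z$ and $(P',F,P,G)$, obtaining $m$ paths that end at some
$e_2\in G$. Attach every element of $E$ as a leaf to each of the first $n$
paths, using each pair of $L_1$ once. These $m$ caterpillars are the second
family. Note that $e_1$ does not occur in the second family and $e_2$ does not
occur in the first.

Add to the walk the visits that create $e_1\times E$ and $e_2\times P'$. These
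two bars and the edge sets of the $2m$ caterpillars partition the union of $L$
and
\begin{equation}\label{eq:near}
(E\cup F)\times(P\cup P'\cup Q\cup Q'),\qquad G\times(P\cup P'),\qquad
z\times(E\cup P').
\end{equation}
The sets \eqref{eq:near} form strips in rectangles whose cells are at distance
at most $2$. By ($\dagger$), these rectangles were unused.

\medskip\noindent\emph{Step 3: inserting the caterpillars.}
Name them $C_l$ for $m+5\le l\le3m+4$, giving the odd values of $l$ to the first
family and the even values to the second. Let $e(l)\in\{e_1,e_2\}$ be the last
spine vertex of $C_l$. The detour at $A_l(1)$ runs along $T_{l+3,m-1}$, whose
spine starts in $A_{l+3}$. The union of $C_l$, the star $e(l)\times A_{l+3}$ and
$T_{l+3,m-1}$ is a caterpillar, whose spine is that of $C_l$ followed by that of
$T_{l+3,m-1}$. For each such $l$, make three changes.
\begin{enumerate}
\item Use this larger caterpillar for the detour at $A_l(1)$.
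\item Cancel the visits of elements of $A_{l+3}$ to $U_{l,1}=A_l$.
\item The set $V(C_l)\setminus\{z\}$ is a disjoint union of windows; let
$A_l(1)$ visit each of them.
\end{enumerate}
By Lemma~\ref{lem:detour}, the strip $A_{l+3}\times U_{l,1}$ is replaced by the
strip $A_{l+3}\times W_{l,1}$. The only other effect is to create the edges of
$C_l$ and the pairs
\begin{equation}\label{eq:far}
V(C_l)\times A_l\qquad\text{and}\qquad e(l)\times A_{l+3}.
\end{equation}

The sets \eqref{eq:far}, over all $l$, are disjoint. Indeed $C_{l+3}$, when it is
defined, is not in the same family as $C_l$ and so does not contain $e(l)$.
These sets form strips in rectangles between a cell with subscript $-1$, $0$,
$1$ or $2$ modulo $d$ and a cell $A_j$ with $m+5\le j\le3m+7$. Since
$d\ge4m+11$, such cells are at distance at least $m+3$. So these rectangles are
used nowhere else.

Every pair outside the rectangles has now been created, and only the pairs added
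to $L$ in Step~1 are repeated. In each rectangle the created pairs form a strip,
so visits complete the walk.
\end{proof}

\section{A quadratic lower bound}
\label{sec:lower}

The idea is as follows. If one element leaves shortly before another enters,
they usually meet because the first returns during the stay of the second, or
because the second appeared during the stay of the first. Near the start of a
design only the former is possible. We show that when $v$ is too small this
situation keeps reproducing itself, so that the design cannot end.

\subsection{Runs}
\label{sec:runs}

Fix a $\mathrm{tsccd}(v,k)$, and call the positions $1,\dots,b$ of its blocks
\emph{times}. A \emph{run} $x$ is an element together with a maximal interval
$[\first(x),\last(x)]$ of times at which it is present. Let $R_t$ be the set of
the $k$ runs containing $t$. Exactly one run starts at each $t>1$, and exactly
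one ends at each $t<b$. By (iii), different runs of an element have disjoint
sets of companions. So each element has at most
\[
c=\lfloor(v-1)/(k-1)\rfloor
\]
runs. Let $f(t)$ be the last time reached by a run in $R_t$. The function $f$ is
non-decreasing. Applying (iii) with the element of a run that contains
$[t,f(t)]$ shows that
\begin{equation}\label{eq:once}
\text{no element has two runs meeting }[t,f(t)].
\end{equation}

Put $q=2c$. A \emph{bunch} is a set of $q$ runs with a common time. A bunch $X$
\emph{precedes} a bunch $Y$ if every run of $X$ ends before every run of $Y$
starts.

\begin{lemma}\label{lem:meet}
If $X$ precedes $Y$, there are $x\in X$ and $y\in Y$ such that the element of $x$
is present at some time in $y$, or the element of $y$ is present at some time
in $x$.
\end{lemma}

\begin{proof}
Suppose not. Then the $2q$ runs belong to distinct elements. For $x\in X$ and
$y\in Y$, the two elements first meet at a time outside both $x$ and $y$. Another
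run of one of them starts at that time; charge $(x,y)$ to this run. By (iii), at
any time at most one element of a bunch is present outside its run in that
bunch. Hence no run is charged twice, and $q^2\le2q(c-1)<q^2$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $x\in R_t$, and suppose that the element of $x$ is present at a time
$r>\last(x)$. If a run $z$ contains $f(t)$ and $r$, then the element of $z$ is
absent at all times $l$ with $\first(x)\le l<\first(z)$.
\end{lemma}

\begin{proof}
The runs $x$ and $z$ are distinct, so their elements are distinct by
\eqref{eq:once}. Suppose that the element of $z$ is present at such a time $l$.
By \eqref{eq:once} we have $l<t$, so $l$ lies in $x$. The two elements are
together at times $l$ and $r$. By (iii), $r$ lies in $x$, a contradiction.
\end{proof}

Put $h=k/4+q$. A bunch lies \emph{inside} $[t,t']$ if all its runs start after
$t$ and end before $t'$. Call $[t,t']$ \emph{calm} if no bunch lies inside it and
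$|R_{t'}\setminus R_t|\le h$.

\begin{lemma}\label{lem:calm}
If $t_0\le t_1\le\dots\le t_n\le f(t_0)$, then at most seven of the intervals
$[t_i,t_{i+1}]$ are not calm.
\end{lemma}

\begin{proof}
Let $t^*$ be the last time in $[t_0,t_n]$ such that no bunch lies inside
$[t_0,t^*]$. If a bunch lay inside $[t^*,t_n]$, it would be preceded by a bunch
inside $[t_0,t^*+1]$. Lemma~\ref{lem:meet} would then contradict
\eqref{eq:once}. So no bunch lies inside $[t^*,t_n]$ either.

Suppose that $[t_i,t_{i+1}]\subseteq[t_0,t^*]$ is not calm. Then
$R_{t_{i+1}}\setminus R_{t_i}$ has more than $h$ runs, and fewer than $q$ of them
end before $t^*$. So more than $k/4$ runs of $R_{t^*}$ start in $(t_i,t_{i+1}]$.
This happens for at most three values of $i$. The same argument applies to
$[t^*,t_n]$, using $R_{t_n}$. At most one further interval has $t^*$ in its
interior.
\end{proof}

\subsection{Good times}
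\label{sec:good}

Call a time $e$ \emph{good} if there are sets $M\subseteq R_e$ and
$N\subseteq R_{f(e)}\setminus R_e$, with $|M|\le h$ and $|N|\ge k-h$, such that:
\begin{itemize}
\item[($*$)] if $y\in N$, and $x\notin M$ is a run with
$e\le\last(x)<\first(y)$, then the element of $y$ is absent throughout $x$.
\end{itemize}

\begin{proposition}\label{prop:lower}
Every $\mathrm{tsccd}(v,k)$ satisfies $k<1328c$.
\end{proposition}

\begin{proof}
Suppose that $k\ge1328c=664q$. We show that time $1$ is good, and that every good
time is followed by a later one. This is impossible in a finite design.

The element that leaves after the first block must meet the element that
replaces it, so it has a second run. Hence $f(1)<b$ by \eqref{eq:once}, and only
one run ends at $f(1)$. Take $M=\emptyset$ and $N=R_{f(1)}\setminus R_1$. Then
$|N|=k-1$, and ($*$) follows from \eqref{eq:once}. So time $1$ is good.

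Now let $e$ be good, with sets $M$ and $N$.

\medskip\noindent\emph{Step 1: three calm intervals.}
For $e\le t\le f(e)$, put
\[
\varphi(t)=|\{y\in N:\first(y)\le t\}|-|\{x\in M:\last(x)<t\}|.
\]
Then $\varphi(e)=0$ and $\varphi(f(e))\ge k-2h\ge330q$, and $\varphi$ rises by at
most one at each step. For $0\le j\le330q$, let $\tau(j)$ be the first time at
which $\varphi=j$. These times increase with $j$. Put $t_i=\tau(15qi)$ for
$0\le i\le22$. Since $f$ is non-decreasing, Lemma~\ref{lem:calm} applies to each
of the sequences $(t_i)$, $(f(t_i))$ and $(f(f(t_i)))$. It excludes at most $21$
of the $22$ values $0\le i\le21$. Choose one of the others, and put
\[
u_j=\tau(15qi+5qj),\qquad w_j=f(u_j)\qquad(0\le j\le3).
\]
Then $[u_0,u_3]$, $[w_0,w_3]$ and $[f(w_0),f(w_3)]$ are calm, and
$u_3\le f(e)\le w_0$.

\medskip\noindent\emph{Step 2: returning elements.}
We claim that for each $j\in\{1,2,3\}$ there is a set $Y_j\subseteq N$ of $2q+1$
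runs, all starting in $(u_{j-1},u_j]$, with the following property. For each
$y\in Y_j$ there is a run $x$ that contains $[u_0,u_{j-1}]$ and ends before $y$
starts, and whose element is present at some time $r$ in $y$.

Let $u=\tau(\varphi(u_{j-1})+2q)$. The runs of $N$ starting in $(u_{j-1},u]$ lie
in $R_u\setminus R_{u_{j-1}}$, and they outnumber by $2q$ the runs of $M$ ending
in $[u_{j-1},u)$. So at least $2q$ runs of $R_{u_{j-1}}\setminus R_u$ are not in
$M$. As $[u_0,u_3]$ is calm, fewer than $q$ of these start after $u_0$. Hence
there is a bunch $X$ of runs outside $M$ that contain $[u_0,u_{j-1}]$ and end
before $u$.

At least $3q$ runs of $N$ start in $(u,u_j]$, and any $q$ of them form a bunch
preceded by $X$. By Lemma~\ref{lem:meet} and ($*$), one of these $q$ runs
contains a time at which an element of $X$ is present. So at most $q-1$ of the
$3q$ runs contain no such time. This proves the claim.

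For $y$ and $r$ as in the claim, \eqref{eq:once} gives $r>f(u_{j-1})$. Also $y$
contains $u_j$. Therefore
\begin{equation}\label{eq:order}
w_{j-1}<r\le\last(y)\le w_j .
\end{equation}
In particular $w_0<w_1<w_2<w_3$.

\medskip\noindent\emph{Step 3: a later return.}
By \eqref{eq:order}, the runs of $Y_2$ contain $w_1$ and end by $w_2$. At most one
ends at $w_2$, because $w_2<b$. So $|R_{w_2}\setminus R_{w_1}|\ge2q$. As
$[w_0,w_3]$ is calm, there is a bunch $Z$ of runs that start in $(w_1,w_2]$ and
contain $w_3$. Choose a bunch $Y\subseteq Y_1$. It precedes $Z$, by
\eqref{eq:order}.

Step~2 with $j=3$ gives a run $x$ containing $[u_0,u_2]$ whose element is present
again at a time $r\in(w_2,w_3]$. Every run of $Z$ contains $f(u_2)=w_2$ and $r$,
and every run of $Y$ starts after $u_0$. By Lemma~\ref{lem:block} with $t=u_2$,
no element of $Z$ is present during a run of $Y$. So by Lemma~\ref{lem:meet}, the
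element of some $y\in Y$ is present at a time $r'$ in some run of $Z$.

\medskip\noindent\emph{Step 4: a later good time.}
Put $e'=\last(y)$, so that $e'>w_0\ge e$. Let
\[
M'=\{x'\in R_{e'}:\first(x')<\first(y)\},\qquad N'=R_{f(e')}\cap R_{r'}.
\]
A run in $M'$ starts before $u_1$ and ends after $w_0=f(u_0)$. So it lies in
$R_{u_3}\setminus R_{u_0}$, and $|M'|\le h$. By \eqref{eq:once}, and because
$Z\subseteq R_{w_3}$,
\[
f(w_0)\le f(e')<r'\le f(w_3).
\]
Hence $N'\cap R_{e'}=\emptyset$, and $|N'|\ge k-h$ because $[f(w_0),f(w_3)]$ is
calm.

Finally, let $y'\in N'$, and let $x'\notin M'$ satisfy
$e'\le\last(x')<\first(y')$. Then $\first(x')\ge\first(y)$. Apply
Lemma~\ref{lem:block} to the runs $y$ and $y'$ and the times $e'$ and $r'$. It
shows that the element of $y'$ is absent throughout $x'$. So ($*$) holds, and
$e'$ is good.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

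Theorem~\ref{thm:main}(b) shows that for large $k$ the earlier necessary
conditions are not sufficient. It also separates the problem from its circular
version, in which orders linear in $k$ occur. The constants $1/1328$ and $8$ are
far apart, and we have not tried to optimise either.

For $k=6$, Proposition~\ref{prop:odd} also gives every $v\equiv5,6\pmod{10}$ with
$v\ge155$. Our construction does not reach orders as small as Bean's $v=26$. The
other admissible orders with $21\le v<315$ remain undecided.

\end{document}
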